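\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\csum}{\mathbin{\#}}

\title{Ribbon concordance and bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp lower bounds are obtained for the bridge number of a knot that
lies above a composite knot or a cable in the ribbon concordance order.
A band sum of $n$ non-trivial knots has bridge number at least $n+1$,
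and at least $2n+1$ if the summands have determinant $1$. Bridge number
is shown to be monotone under ribbon concordance when the smaller knot
is a connected sum of torus knots, or a $(p,\pm1)$-cable of a
two-bridge knot.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The monotonicity problem}

For knots $K_-$ and $K_+$ in $S^3$, write $K_-\le K_+$ if there is a
smooth concordance in $[0,1]\times S^3$ from $K_-$ to $K_+$ on which
the first coordinate has no local maxima. This relation, \emph{ribbon
concordance}, was introduced by Gordon \cite{Gordon}, and Agol
\cite{Agol} proved that it is a partial order. Band sums supply the
basic examples: Miyazaki \cite{Miyazaki} showed that every band sum $K$
of knots $K_1,\dots,K_n$ satisfies
\begin{equation}\label{eq:sum}
   K_1\csum\cdots\csum K_n\le K .
\end{equation}

Problem 1.53 of \cite{K3} asks which knot invariants are monotone for
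this order; see also \cite{IPT}. For the bridge number $b(K)$, the
question is whether $K_-\le K_+$ implies
\begin{equation}\label{eq:mono}
   b(K_-)\le b(K_+).
\end{equation}
This paper does not settle \eqref{eq:mono} in general. It proves the
inequality for several classes of knots $K_-$, and it determines the
least bridge number that a band sum of $n$ non-trivial knots can have.

All our lower bounds for $b(K)$ apply to the \emph{meridional rank}
$w(K)$, the least number of meridians that generate the knot group
$\pi(K)$. Recall that $w(K)\le b(K)$.

\subsection{Composite knots}

Schubert \cite{Schubert} proved that $b-1$ is additive under connected
sum. If \eqref{eq:mono} is true, then \eqref{eq:sum} must therefore
force $b(K)\ge n+1$ when the $K_i$ are non-trivial. We prove this
consequence, in a stronger form.

\begin{theorem}\label{thm:sum}
Let $K_1,\dots,K_n$ be non-trivial knots, of which $m$ have determinant
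$1$. If $K_1\csum\cdots\csum K_n\le K$, then
\[
   b(K)\ge w(K)\ge n+m+1 .
\]
If $w(K)=n+m+1$, then each $K_i$ whose determinant is not $1$ is a
two-bridge knot.
\end{theorem}

\begin{remark}
The bound is attained for every $n$ and $m$, by the connected sum of
$n-m$ trefoils and $m$ copies of the pretzel knot $P(-3,5,7)$.
\end{remark}

\begin{corollary}\label{cor:three}
If $K_-\le K_+$, with $K_-$ composite and $b(K_+)\le3$, then $K_-$ is a
connected sum of two two-bridge knots.
\end{corollary}

With more information about the summands, we obtain \eqref{eq:mono}
itself.

\begin{theorem}\label{thm:mono}
Let $K_-=J_0\csum J_1\csum\cdots\csum J_n$, where $b(J_0)\le3$ and each
of $J_1,\dots,J_n$ is a torus knot, a two-bridge knot, or a
three-bridge knot of determinant $1$. If $K_-\le K_+$, then
$b(K_-)\le w(K_+)\le b(K_+)$.
\end{theorem}

\subsection{Cables}

Write $J_{p,q}$ for the $(p,q)$-cable of $J$, with $p\ge2$ the winding
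number. For non-trivial $J$, Schubert showed that
$b(J_{p,q})=p\,b(J)\ge2p$.

\begin{theorem}\label{thm:cable}
If $J$ is a non-trivial knot and $J_{p,\pm1}\le K$, then
$b(K)\ge w(K)\ge 2p$. In particular, \eqref{eq:mono} holds when $K_-$
is a $(p,\pm1)$-cable of a two-bridge knot.
\end{theorem}

\subsection{Tunnel number}

The last result allows generators that are not meridians. Let
$\Sigma(K)$ denote the double branched cover, and interpret $1/\infty$
as $0$.

\begin{theorem}\label{thm:tunnel}
Suppose that $K_1\csum\cdots\csum K_n\le K$, and that $\pi(K)$ is
generated by $g$ arbitrary elements together with $k$ meridians. Then
\[
   2g+k\ \ge\ n+1-\sum_{i=1}^n\frac1{|\pi_1\Sigma(K_i)|}.
\]
In particular, if every $\pi_1\Sigma(K_i)$ is infinite, then the tunnel
number of $K$ is at least $(n-1)/2$.
\end{theorem}

We do not know whether this bound is sharp. For the connected sum
itself, the tunnel number is at least $n$ \cite{SS,Weidmann}.

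\subsection{Earlier work}

Juh\'asz, Miller and Zemke \cite{JMZ} bounded $b(K)-1$ from below by the
torsion order of knot Floer homology, which is monotone under ribbon
concordance. Their bound gives \eqref{eq:mono} when $K_-$ is a single
torus knot. The torsion order of a connected sum is the maximum of those
of the summands, so it does not grow with $n$. For a cable of a
two-bridge knot, the estimate of the torsion order by Hom, Lidman and
Park \cite{HLP} gives $p+1$ in place of the $2p$ of
Theorem~\ref{thm:cable}.

Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} showed that the dimensions
of representation varieties are monotone. Applied to the traceless
$\SU(2)$ representations of Kronheimer and Mrowka \cite{KM}, this
principle shows that \eqref{eq:sum} implies $b(K)\ge n/2+1$, and that
the tunnel number of $K$ is at least $(n-1)/3$.
Theorem~\ref{thm:tunnel} is a dimension count of the same kind, in
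unitary groups of large rank.

The other theorems use representations in which a meridian fixes a large
subspace. Such representations have been used to bound the meridional
rank of a given knot by Cornwell \cite{Cornwell}, by Cornwell and
Hemminger \cite{CH} for satellites, and by Baader, Blair and Kjuchukova
\cite{BBK} through Coxeter groups. To cross a ribbon concordance, the
representation has to be \emph{unitary}, because the extension theorem
of Gerstenhaber and Rothaus \cite{GR} requires a compact group. We
construct unitary examples from finite quotients, from the interlacing
criterion of Beukers and Heckman \cite{BH}, and from two non-vanishing
theorems in instanton theory \cite{KM,Zentner}.

\section{Representations and ribbon concordance}

Throughout, $t$ is a chosen oriented meridian in the knot group under
discussion. Representations are finite-dimensional.

\subsection{Extending representations}

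Let $W$ be the exterior of a ribbon concordance from $K_-$ to $K_+$, and
put $\Gamma=\pi_1(W)$. The meridians of both knots are conjugate to one
another in $\Gamma$. The following lemma is due to Gordon \cite{Gordon};
see also \cite{DLVW}.

\begin{lemma}\label{lem:extend}
The map $\pi(K_+)\to\Gamma$ is surjective, and every homomorphism
$\pi(K_-)\to\U(N)$ extends to $\Gamma$.
\end{lemma}

\begin{proof}
The manifold $W$ is built from a collar on the exterior $X_-$ of $K_-$
by attaching a $1$-handle for each minimum and a $2$-handle for each
saddle. Dually, it is built from the exterior of $K_+$ using $2$- and
$3$-handles. This gives the surjectivity.

Since $H_*(W,X_-;\Z)=0$, the group $\Gamma$ is obtained from $\pi(K_-)$
by adding $s$ generators and $s$ relations, for some $s$, and the matrix
of exponent sums of the new generators has determinant $\pm1$. By
\cite{GR}, a square system of equations over a compact connected Lie
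group has a solution in that group whenever this determinant is
non-zero. A solution in $\U(N)$ is the required extension.
\end{proof}

\subsection{A bound for the meridional rank}

For a representation $V$ of a knot group, put
\[
   d(V)=\rank\,(t-1\colon V\to V).
\]

\begin{proposition}\label{prop:bound}
Suppose that $K_-\le K_+$. If $V$ is a unitary representation of
$\pi(K_-)$ with no non-zero invariant vector, then
\[
   \dim V\le w(K_+)\,d(V).
\]
\end{proposition}

\begin{proof}
Extend the representation to $\Gamma$. By Lemma~\ref{lem:extend}, this
group is generated by $w(K_+)$ conjugates of $t$. Each of them fixes a
subspace of codimension $d(V)$. A vector in the intersection of these
subspaces is fixed by $\Gamma$, hence by $\pi(K_-)$, and so is zero.
\end{proof}

To handle connected sums, we prescribe the eigenvalues of the meridian.

\begin{definition}
A non-zero unitary representation $V$ of $\pi(K)$ is \emph{admissible}
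if $t^2$ acts trivially and there is no non-zero invariant vector. We
set
\[
   r(K)=\sup\bigl\{\,\dim V/d(V) : V\text{ admissible}\,\bigr\}.
\]
\end{definition}

Here $d(V)>0$, since $t$ normally generates the group. The character
$\epsilon$ with $\epsilon(t)=-1$ is admissible, so $r(K)\ge1$ for every
knot. Proposition~\ref{prop:bound} gives
\begin{equation}\label{eq:r-bound}
   K_-\le K_+\quad\Longrightarrow\quad r(K_-)\le w(K_+).
\end{equation}

\subsection{Connected sums}

\begin{lemma}\label{lem:add}
For any two knots, $r(K_1\csum K_2)\ge r(K_1)+r(K_2)-1$.
\end{lemma}

\begin{proof}
Let $V_i$ be admissible for $K_i$. Replacing each by a direct sum of
copies of itself, we may assume that $d(V_1)=d(V_2)=d$. Identify the
$(-1)$-eigenspaces of $t$ isometrically with one space $E$ of dimension
$d$. Write $V_i=E\oplus P_i$, where $t$ acts trivially on $P_i$, and
form the orthogonal sum
\[
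   V=E\oplus P_1\oplus P_2 .
\]
Let $\pi(K_1)$ act on $E\oplus P_1$ in the given way and trivially on
$P_2$. Let $\pi(K_2)$ act on $E\oplus P_2$ in the given way and
trivially on $P_1$. The two actions of $t$ agree. We therefore have a
unitary representation of
\[
   \pi(K_1\csum K_2)=\pi(K_1)*_{\langle t\rangle}\pi(K_2).
\]
A vector fixed by $\pi(K_1)$ lies in $P_2$, and a vector fixed by
$\pi(K_2)$ lies in $P_1$. Thus $V$ is admissible. It has $d(V)=d$ and
dimension $\dim V_1+\dim V_2-d$.
\end{proof}

\section{Admissible representations}

\subsection{Finite quotients}

Let $O(K)$ be the quotient of $\pi(K)$ by the normal closure of $t^2$.
The kernel of $\epsilon\colon O(K)\to\{\pm1\}$ is $\pi_1\Sigma(K)$. We
need two consequences of geometrization, for which see \cite{AFW}.

First, $\pi_1\Sigma(K)$ is residually finite, and hence so is $O(K)$.
Second, if $\pi_1\Sigma(K)$ is abelian, then it is finite (because
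$H_1\Sigma(K)$ is), and $\Sigma(K)$ is $S^3$ or a lens space. In that
case $K$ is the unknot \cite{Waldhausen} or a two-bridge knot \cite{HR}.

\begin{proposition}\label{prop:finite}
If $b(K)=2$, then $r(K)\ge2$. If $b(K)\ge3$, then $r(K)>2$.
\end{proposition}

\begin{proof}
For a two-bridge knot, $O(K)$ is a dihedral group of order at least $6$,
and $t$ is a reflection in it. The standard action on $\C^2$ is
admissible and has $d=1$.

Suppose that $b(K)\ge3$, so that $\pi_1\Sigma(K)$ is non-abelian. Choose
a finite quotient $H$ of $O(K)$ through which $\epsilon$ factors, and in
which the image $H_0$ of $\pi_1\Sigma(K)$ is non-abelian.

We claim that $t$ commutes with a non-trivial element of $H_0$. If it
does not, then the map $x\mapsto x^{-1}txt$ from $H_0$ to itself is
injective, and hence surjective. Conjugation by $t$ inverts every
element of the form $x^{-1}txt$. So inversion is an automorphism of
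$H_0$, which makes $H_0$ abelian. This contradiction proves the claim.

The centralizer $C_H(t)$ therefore has more than two elements. The
orthogonality relations give
\[
   \sum_\chi\chi(t)^2=|C_H(t)|>2,
\]
where the sum is over the irreducible characters of $H$. The
abelianization of $H$ is $\Z/2$, so the characters of degree one
contribute exactly $2$. There is thus an irreducible unitary
representation $V$ of $H$, of dimension greater than one, with
$\chi_V(t)\ne0$. After tensoring with $\epsilon$ if necessary, we have
\[
   0<\chi_V(t)=\dim V-2d(V).
\]
This $V$ is admissible, so $r(K)>2$.
\end{proof}

\subsection{Traceless representations}

Kronheimer and Mrowka proved that every non-trivial knot group has a
non-abelian representation in $\SU(2)$ in which the meridian has trace
zero \cite[Corollary 7.17]{KM}.

\begin{proposition}\label{prop:det}
If $K$ is non-trivial and has determinant $1$, then $r(K)\ge3$.
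\end{proposition}

\begin{proof}
Let $\rho$ be such a representation, and regard $\SU(2)$ as the unit
quaternions. Every meridian is sent to a unit vector $v$ in the space
$\R^3$ of imaginary quaternions. In the orthogonal representation
$\epsilon\otimes\operatorname{Ad}\rho$ on $\R^3$, that meridian acts by
the reflection in $v^\perp$. Let $L$ be the span of all these vectors
$v$. It is an invariant subspace, and $L^\perp$ is the space of fixed
vectors.

Since $\rho$ is non-abelian, $\dim L\ge2$. Suppose that $\dim L=2$. Then
$\pi_1\Sigma(K)$ acts on $L$ by rotations, so its action factors through
$H_1\Sigma(K)$, which is zero. All the meridians then act by the same
reflection. The vectors $v$ agree up to sign, contradicting $\dim L=2$.

Hence $L=\R^3$. The complexified representation is admissible, with
dimension $3$ and $d=1$.
\end{proof}

\subsection{Interlacing eigenvalues}

The next lemma is a form of the criterion in \cite{BH} for a
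hypergeometric group to be unitary. We include a direct proof.

\begin{lemma}\label{lem:interlace}
Suppose that
\[
   \theta_0<\phi_0<\theta_1<\phi_1<\dots<\theta_{p-1}<\phi_{p-1}<\theta_0+2\pi .
\]
Put $A=\diag(e^{i\theta_j})$ and $\delta=\sum_j(\phi_j-\theta_j)$. There
is a unit vector $u\in\C^p$, with all its entries non-zero, such that
the unitary matrix
\[
   R=1+(e^{i\delta}-1)\,uu^*
\]
has the following property: the eigenvalues of $RA$ are the numbers
$e^{i\phi_j}$.
\end{lemma}

\begin{proof}
Write $a_j=e^{i\theta_j}$ and $c=e^{i\delta}$. Note that
$0<\delta<2\pi$, so $c\ne1$. For any unit vector $u$, we have
\[
   \frac{\det(z-RA)}{\det(z-A)}=1-(c-1)\sum_j\frac{|u_j|^2a_j}{z-a_j}.
\]
Define complex numbers $c_j$ by the partial fraction expansion
\[
   \prod_j\frac{z-e^{i\phi_j}}{z-a_j}=1-(c-1)\sum_j\frac{c_ja_j}{z-a_j}.
\]
At $z=0$ the left-hand side is $c$, so $\sum_jc_j=1$. Taking the residue
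at $a_j$ gives
\[
   c_j=\frac{\sin\frac12(\phi_j-\theta_j)}{\sin\frac12\delta}\;
       \prod_{k\ne j}\frac{\sin\frac12(\theta_j-\phi_k)}{\sin\frac12(\theta_j-\theta_k)} .
\]
In the $k$-th factor, both sines are positive if $k<j$ and both are
negative if $k>j$. So $c_j>0$, and we may take $u_j=\sqrt{c_j}$.
\end{proof}

\begin{proposition}\label{prop:torus}
If $K$ is a torus knot, then $r(K)\ge b(K)$.
\end{proposition}

\begin{proof}
Both invariants are unchanged by taking the mirror image, so let $K$ be
the $(p,q)$ torus knot with $2\le p<q$. Then $b(K)=p$ by
\cite{Schubert}.

For $0\le j<p$, let $k_j\in\{0,\dots,p-1\}$ be the residue of $qj$
modulo $p$, and put
\[
   \theta_j=\frac{2\pi j}{p},\qquad
   \phi_j=\theta_j+\frac\pi p+\frac{2\pi}{q}\Bigl(\frac{p-1}{2p}-\frac{k_j}{p}\Bigr).
\]
The last term has absolute value less than $\pi/q<\pi/p$, so these
angles interlace. The $k_j$ are a permutation of $0,\dots,p-1$, so the
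last terms sum to zero and $\delta=\pi$. Moreover, $q\phi_j$ is
independent of $j$ modulo $2\pi$. Lemma~\ref{lem:interlace} now provides
a reflection $R=1-2uu^*$ such that $A^p=1$ and such that $B=RA$ has
scalar $q$-th power.

The knot group is $\langle x,y\mid x^p=y^q\rangle$, with meridian
$t=x^ey^f$, where $eq+fp=1$. Since $eq\equiv1\pmod p$ and
$fp\equiv1\pmod q$, consider the assignment
\[
   x\mapsto A^{-q},\qquad y\mapsto\lambda B^{p},
\]
where the unit scalar $\lambda$ is chosen so that $(\lambda B^p)^q=1$.
This defines a unitary representation on $\C^p$. It sends $x^e$ to
$A^{-1}$ and $y^f$ to a scalar multiple of $B$. After tensoring with a
unitary character of the knot group, we may arrange that $t$ acts
exactly as the reflection $A^{-1}RA$.

The conjugates of $t$ by powers of $x^e$ then act by the reflections in
the hyperplanes $(A^ku)^\perp$. The eigenvalues of $A$ are distinct and
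the entries of $u$ are non-zero, so the vectors $A^ku$ span $\C^p$.
There is therefore no non-zero invariant vector. The representation is
admissible, with dimension $p$ and $d=1$.
\end{proof}

\subsection{Proofs of the results for composite knots}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
By \eqref{eq:r-bound} and Lemma~\ref{lem:add},
\[
   w(K)\ge1+\sum_{i=1}^n\bigl(r(K_i)-1\bigr).
\]
Each term of the sum is at least $1$ by Proposition~\ref{prop:finite}.
The $m$ terms coming from knots of determinant $1$ are at least $2$ by
Proposition~\ref{prop:det}. If one of the remaining knots is not
two-bridge, then its term exceeds $1$, and so $w(K)>n+m+1$.
\end{proof}

Corollary~\ref{cor:three} follows: the hypothesis forces $n=2$, $m=0$
and equality in Theorem~\ref{thm:sum}.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Propositions~\ref{prop:finite}, \ref{prop:det} and \ref{prop:torus} give
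$r(J_i)\ge b(J_i)$ for $i\ge1$. We also have $r(J_0)>b(J_0)-1$, by
Proposition~\ref{prop:finite} if $J_0$ is non-trivial and because
$r\ge1$ otherwise. Using Lemma~\ref{lem:add} and the additivity of
$b-1$, we obtain
\[
   w(K_+)\ge r(K_-)>b(K_-)-1 .
\]
The result follows because $w(K_+)$ is an integer.
\end{proof}

\section{Cables}

\subsection{Representations of the companion}

Let $\mu$ and $\ell$ be the meridian and Seifert longitude of a
non-trivial knot $J$. In the cylinder $[0,\pi]\times\R/2\pi\Z$, let
$X(J)$ be the set of points $(\alpha,\beta)$ for which there is a
representation $\pi(J)\to\SU(2)$ with
\[
   \mu\mapsto\diag(e^{i\alpha},e^{-i\alpha}),\qquad
   \ell\mapsto\diag(e^{i\beta},e^{-i\beta}).
\]
Abelian representations account for the segment $\beta=0$, and any other
point of $X(J)$ comes from an irreducible representation. We use two
results about this set.

\begin{itemize}
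\item[(a)] The set $X(J)$ contains an embedded closed curve that is
non-trivial in the homology of the cylinder. This is a theorem of
Zentner \cite[Section 7]{Zentner}, proved using instanton gauge theory.
\item[(b)] An abelian representation with meridional angle $\alpha$ is a
limit of irreducible ones only if the Alexander polynomial vanishes at
$e^{2i\alpha}$ \cite{Klassen}.
\end{itemize}

\begin{lemma}\label{lem:companion}
For each $j\in\{0,\dots,p-1\}$, there is an angle $\beta_j$ with
$2\pi j/p<\beta_j<2\pi(j+1)/p$, and an irreducible representation
$\sigma_j\colon\pi(J)\to\U(2)$, such that
\[
   \sigma_j(\mu)=\diag(e^{-ip\beta_j},1),\qquad
   \sigma_j(\ell)=\diag(e^{i\beta_j},e^{-i\beta_j}).
\]
\end{lemma}

\begin{proof}
A representation with $\alpha=0$ or $\pi$ is central. The Alexander
polynomial is non-zero at $1$. So (b) and the compactness of the
representation space show that, near the two boundary circles, $X(J)$
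consists only of the ends of the segment $\beta=0$. The embedded closed
curve in (a) therefore lies in the interior of the cylinder, and it
separates the two boundary circles.

The line segment
\[
   2\alpha+p\beta=2\pi(j+1),\qquad 0\le\alpha\le\pi,
\]
joins the boundary circles. It must meet the curve at a point
$(\alpha_j,\beta_j)$ with $0<\alpha_j<\pi$. Then $\beta_j$ lies in the
stated interval. In particular, it is non-zero modulo $2\pi$, so the
corresponding $\SU(2)$ representation is irreducible.

Tensor that representation with the character that sends $\mu$ to
$e^{i\alpha_j}$. This character is trivial on $\ell$, and
$e^{2i\alpha_j}=e^{-ip\beta_j}$, so the result has the required form.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cable}}

By taking mirror images, it is enough to treat $J_{p,1}$. The exterior
of this knot is the union of the exterior of $J$ and a solid torus,
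glued along an annulus with core $\mu\ell^p$. So
\[
   \pi(J_{p,1})=\bigl\langle\,\pi(J),\,x\bigm|x^p=\mu\ell^p\,\bigr\rangle ,
\]
where $x$ is the core of the solid torus. The longitude $\ell$ crosses
the cable once on the cabling torus, and is homotopic to $x$ in the
solid torus. Hence $t=x\ell^{-1}$ is a meridian of the cable.

Let $\pi(J)$ act on $V=\C^{2p}$ by
$\sigma_0\oplus\dots\oplus\sigma_{p-1}$. Write $V=E\oplus P$, where $E$
is spanned by the first basis vectors of the $p$ summands and $P$ by the
second. On $E$, the element $\mu\ell^p$ acts trivially, and $\ell$ acts
by $A=\diag(e^{i\beta_j})$. On $P$, the element $\mu$ acts trivially.

Apply Lemma~\ref{lem:interlace} with $\theta_j=\beta_j$ and
$\phi_j=2\pi(j+1)/p$. It gives a unitary transformation $R$ of $E$, with
$R-1$ of rank one, such that the eigenvalues of $RA$ are the $p$-th
roots of unity. Let $x$ act by $RA$ on $E$, and in the same way as
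$\ell$ on $P$. The relation $x^p=\mu\ell^p$ holds on both summands. So
$V$ is a unitary representation of $\pi(J_{p,1})$.

The meridian $t$ acts by $R\oplus1$, so $d(V)=1$. There is no non-zero
invariant vector, because each $\sigma_j$ is irreducible of dimension
$2$. Proposition~\ref{prop:bound} now gives $w(K)\ge2p$. If $J$ is a
two-bridge knot, then $b(J_{p,1})=2p$, which gives the last assertion of
the theorem. \qed

\section{Tunnel number}

\subsection{A family of representations}

Let $G=\pi(K_1\csum\cdots\csum K_n)$. For each $i$, choose a finite
quotient $H_i$ of $O(K_i)$ in which $t$ has order $2$. Let $N$ be a
common multiple of the orders $|H_i|$, and let $\tau_i$ be the sum of
$N/|H_i|$ copies of the regular representation of $H_i$.

Both eigenspaces of $\tau_i(t)$ have dimension $N/2$. We may therefore
realize all the $\tau_i$ in $\U(N)$ in such a way that $\tau_i(t)$ is
one fixed matrix $T$. Its centralizer $Z=\U(N/2)\times\U(N/2)$ has
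dimension $N^2/2$, and so does its conjugacy class $\U(N)/Z$.

Let $\mathcal R$ be the semi-algebraic set of homomorphisms $G\to\U(N)$
whose restriction to each $\pi(K_i)$ is conjugate to $\tau_i$.

\begin{lemma}\label{lem:dim}
We have
\[
   \dim\mathcal R=\frac{N^2}2+\sum_{i=1}^n\Bigl(\frac{N^2}2-\frac{N^2}{|H_i|}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $C_i\subset Z$ be the centralizer of $\tau_i$. An irreducible
representation of $H_i$ of degree $e$ occurs in $\tau_i$ with
multiplicity $eN/|H_i|$, and the squares of the degrees sum to $|H_i|$.
So $\dim C_i=N^2/|H_i|$.

The group $G$ is the free product of the groups $\pi(K_i)$ amalgamated
over $\langle t\rangle$. Evaluation at $t$ therefore makes $\mathcal R$
a homogeneous bundle over $\U(N)/Z$ with fiber $\prod_iZ/C_i$. The
formula follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tunnel}}

Let $\Gamma$ be the group of the concordance exterior. Let
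$\widetilde{\mathcal R}$ be the set of homomorphisms $\Gamma\to\U(N)$
whose restriction to $G$ lies in $\mathcal R$. By
Lemma~\ref{lem:extend}, restriction is a semi-algebraic surjection from
$\widetilde{\mathcal R}$ to $\mathcal R$.

The same lemma shows that $\Gamma$ is generated by $g$ elements together
with $k$ conjugates of $t$. Evaluation on these generators embeds
$\widetilde{\mathcal R}$ in $\U(N)^g\times(\U(N)/Z)^k$. Thus
\[
   gN^2+k\,\frac{N^2}2\ \ge\ \dim\widetilde{\mathcal R}\ \ge\ \dim\mathcal R ,
\]
and Lemma~\ref{lem:dim} gives
\[
   2g+k\ \ge\ n+1-\sum_{i=1}^n\frac2{|H_i|}.
\]

If $\pi_1\Sigma(K_i)$ is finite, take $H_i=O(K_i)$, which has order
$2|\pi_1\Sigma(K_i)|$. If it is infinite, residual finiteness allows
$|H_i|$ to be arbitrarily large. This proves the inequality in the
theorem. Finally, the group of a knot with $s$ unknotting tunnels is
generated by $s+1$ elements. The bound for the tunnel number is the case
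$g=s+1$, $k=0$. \qed

\end{document}
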